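# Dry friction and arrested coarsening in the sharp-interface limit of viscoelastic phase separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sharp-interface limit of the constant-mobility model for viscoelastic phase separation studied by Gau and Hopf, in two and three dimensions and with phase-dependent coefficients. If the stress relaxes slowly compared with the passage of an interface, but quickly compared with coarsening, the limit is a Mullins–Sekerka flow with *dry friction* and an explicit threshold. Convergence holds along subsequences, globally in time, without assuming regularity of the limit or convergence of the perimeters. We prove weak–strong uniqueness for the limit law and show that it arrests coarsening. We also find the exact condition under which a smooth interface is frozen, and the order of its lifetime. The main difficulty is that the stress has no spatial regularity, yet exerts a force of order one inside the transition layer.

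*Keywords and phrases:* viscoelastic phase separation, sharp-interface limit, Mullins–Sekerka flow, rate-independent dissipation, varifolds, pinning.

*MSC 2020:* 35B25, 35G50, 35R35, 49Q20, 74N30, 76A10.

## 1 Introduction

After a quench, an ordinary binary mixture coarsens: interfaces round off, and large domains grow at the expense of small ones. Polymer solutions behave differently. The slow component carries stress, and non-spherical, often network-like patterns survive for a long time. This is known as *viscoelastic phase separation* (VPS) [Tan00]. Zhou, Zhang and E [ZZE06] proposed thermodynamically consistent phase-field models that reproduce such patterns numerically. A basic question is which law of interface motion these models encode, and whether it can stop coarsening.

We answer this question, for a wide range of relaxation times, for the version analysed by Gau and Hopf [GH25]. On a flat torus $\Omega$ of dimension $d\in\{2,3\}$, it reads

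$$
\dot u=\Delta w,\qquad w=-\varepsilon\Delta u+\frac{f(u)}\varepsilon-A(u)q,\qquad \dot q=-\frac{q}{\delta\tau(u)}-A(u)\dot u. \tag{VPS}
$$

Here $u$ is the polymer concentration, $q$ the bulk stress, $A$ the bulk modulus and $\delta\tau$ the relaxation time. We take $f=F'$ with $F(u)=u^2(1-u)^2$. The system of [GH25] is recovered in the variables $x/\varepsilon$, $t/\varepsilon^3$, $\sqrt\varepsilon q$, with coefficients $\sqrt\varepsilon A$ and $\delta\tau/\varepsilon^3$. In our scaling, elastic and capillary forces are comparable. Coarsening takes a time of order one, and an interface passes a given point in a time of order $\varepsilon$.

We show that for $\varepsilon\ll\delta\ll1$ the boundary $\Gamma(t)$ of the phase $\{u=1\}$ obeys, in the limit,

$$
\Delta w=V\,\mathcal H^{d-1}\llcorner\Gamma\quad\text{in }\Omega,\qquad w-\sigma\kappa\in\rho\operatorname{Sign}(V)\quad\text{on }\Gamma, \tag{MS$_\rho$}
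$$

with

$$
\sigma=\int_0^1\sqrt{2F}=\frac{\sqrt2}6,\qquad \rho=\frac{k^2}2,\qquad k=\int_0^1A .
$$

Here $V$ is the velocity along the outer normal $\nu$, $\kappa=\operatorname{div}_\Gamma\nu$, and $\operatorname{Sign}(0)=[-1,1]$. For $\rho=0$ this is the Mullins–Sekerka flow. For $\rho>0$ the interface sticks wherever $|w-\sigma\kappa|<\rho$. Thus a gradient system with quadratic dissipation produces a rate-independent friction, and interfaces of non-constant mean curvature become equilibria.

### 1.1 Related literature

Gau and Hopf [GH25] proved well-posedness of (VPS) and derived relaxation limits at fixed interface width. Weak solutions for degenerate mobilities were constructed in [BL22] with stress diffusion and in [GHL26] without it. Hopf, King, Münch and Wagner [HKMW24] carried out formal sharp-interface asymptotics for degenerate mobilities. In their scaling the limit laws are variants of surface diffusion and have no threshold. Stress-induced obstacles to ripening and dissolution are discussed in the physics literature [CL23, ML23].

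Rate-independent dissipation has been derived from viscous systems with wiggly or bistable discrete energies [Mie12, MT12], and interfaces with prescribed dry friction are studied in [CDS19]. We are not aware of an earlier derivation of (MS$_\rho$), $\rho>0$, from a VPS model, or of a solution theory for it.

For the Cahn–Hilliard equation, the Mullins–Sekerka limit was found by Pego [Peg89]. It was justified for smooth flows in [ABC94], in a varifold sense in [Che96], and conditionally by gradient-flow methods in [Le08]. Our solution concept extends that of Hensel and Stinson [HS24]. Weak–strong uniqueness for $\rho=0$ is due to Fischer, Hensel, Laux and Simon [FHLS24], from whom we take the relative energy and the splitting into good and bad times.

Limit interfaces have integer multiplicity if the first variation of the interfacial energy is bounded in $W^{1,r}$ with $r>d/2$ [Ton05], or is $O(\sqrt\varepsilon)$ in $L^2$ [RS06]. Neither bound is available for $A(u)q$. We will reduce our situation to [RS06] by correcting the phase field.

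### 1.2 Outline

Section 2 contains the solution concepts, the strategy and the main results. Section 3 treats the limit at a fixed time, and Section 4 the limit of the evolution. Consistency and weak–strong uniqueness are proved in Section 5, and the results on coarsening and frozen interfaces in Section 6. The appendix states the results we quote.

## 2 Main results

We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$ and $\langle\cdot\rangle$ for the mean value. Unmarked spatial integrals are over $\Omega$, and $a\ll b$ means $a/b\to0$ as $\varepsilon\to0$.

### 2.1 Basic concepts for the limit problem

Let $\mathcal X$ be the set of non-constant functions in $BV(\Omega;\{0,1\})$, and let $P(\chi)=|\nabla\chi|(\Omega)$. We identify an integral $(d-1)$-varifold with its weight measure $\mu$ and denote the tangential divergence by $\operatorname{div}_\mu$. For $p\in H^1(\Omega)$ put

$$
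\|\Delta p\|_{\mathcal M}=\sup\Big\{\int\nabla p\cdot\nabla\varphi:\ \varphi\in C^1(\Omega),\ |\varphi|\le1\Big\}\in[0,\infty].
$$

We use the convention $0\cdot\infty=0$.

**Definition 2.1 (Admissible pair).** Let $\rho\ge0$ and $\chi\in\mathcal X$. A pair $(\mu,w)$ is *$\rho$-admissible for $\chi$* if $\mu\ge|\nabla\chi|$ is an integral varifold, $w\in H^1(\Omega)$, and

$$
\Big|\sigma\int\operatorname{div}_\mu B\,d\mu-\int\chi\operatorname{div}(wB)\Big|\le\rho\int|B|\,d\mu\qquad\text{for all }B\in C^1(\Omega;\mathbb R^d). \tag{2.1}
$$

For a smooth interface of multiplicity one, (2.1) says that $|w-\sigma\kappa|\le\rho$. The flow rule is encoded in a sharp energy-dissipation inequality.

**Definition 2.2 (De Giorgi solution).** Let $\chi:[0,\infty)\to\mathcal X$ be continuous in $L^1$, and let $E:[0,\infty)\to\mathbb R$ be non-increasing with $E\ge\sigma P(\chi)$. We call $(\chi,E)$ a *De Giorgi solution* of (MS$_\rho$) if there are $p\in L^2(0,\infty;H^1(\Omega))$ and $\mathfrak s\in L^2(0,\infty)$ such that:

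(i) $\dot\chi=\Delta p$ in distributions;

(ii) for a.e. $t$, there is a $\rho$-admissible pair $(\mu,w)$ for $\chi(t)$ with $\sigma\mu(\Omega)=E(t)$ and $\|\nabla w\|_2\le\mathfrak s(t)$;

(iii) for $s=0$ and a.e. $s>0$, and for all $t>s$,

$$
E(t)+\int_s^t\Big(\frac12\|\nabla p\|_2^2+\frac12\mathfrak s^2+\rho\|\Delta p\|_{\mathcal M}\Big)\le E(s). \tag{EDI}
$$

**Definition 2.3 (Classical solution).** Let $\chi(t)\in\mathcal X$, $t\in[0,T]$, be indicators of open sets bounded by closed hypersurfaces $\Gamma(t)$ that have tubular neighbourhoods $\{|\mathsf d|\le2r\}$ of a common width. Here $\mathsf d$ is the signed distance, negative inside. We call $\chi$ a *regular evolution* if, on these neighbourhoods, $\mathsf d,\nabla\mathsf d,\nabla^2\mathsf d,\partial_t\mathsf d,\partial_t\nabla\mathsf d$ are continuous in $(t,x)$ and $\nabla^2\mathsf d$ is uniformly Lipschitz in $x$. It is a *classical solution* if, in addition, (MS$_\rho$) holds with functions $w(t)$ that are uniformly Lipschitz on $\Omega$.

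### 2.2 Strategy

**Motivation.** As in [GH25], put $K(u)=\int_0^uA$ and $z=q+K(u)$. The stress equation becomes

$$
\delta\tau(u)\dot z=K(u)-z. \tag{2.2}
$$

If $\varepsilon\ll\delta$, then $z$ has no time to change while an interface passes. Hence $|q|$ jumps from $0$ to $k$. The stored energy $k^2/2$ per unit volume is dissipated afterwards, whatever the speed of the interface was.

**Two matching bounds.** We show that relaxation dissipates *at least* $k^2/2$ per unit of swept volume, and that the stress exerts a force of *at most* $k^2/2$ per unit of interfacial area. Since the constants agree, the two bounds characterise the limit. The first follows from a pointwise inequality for (2.2). The second uses only that $z$ stays essentially in $[0,k]$, but it requires precise information on $|\nabla u|$ near the wells of $F$, where the energy gives no $L^1$-control. We obtain this information from a resolvent identity.

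### 2.3 Hypotheses and main results

**Assumption 2.4.** The functions $A,\tau$ are Lipschitz, with $0<A_*\le A\le A^*$ and $0<\tau_*\le\tau\le\tau^*$. For a sequence $\varepsilon\to0$ and numbers $\delta=\delta_\varepsilon>0$, we are given solutions of (VPS), with the stress equation in the form (2.2), such that for all $T<\infty$

$$
u_\varepsilon\in C([0,T];L^2)\cap L^2(0,T;H^2),\qquad w_\varepsilon\in L^2(0,T;H^1),\qquad z_\varepsilon\in H^1(0,T;L^2).
$$

Put

$$
\mathsf e_\varepsilon(u)=\frac\varepsilon2|\nabla u|^2+\frac{F(u)}\varepsilon,\qquad P_\varepsilon(u)=\int\mathsf e_\varepsilon(u),\qquad \mathcal E_\varepsilon=P_\varepsilon(u_\varepsilon)+\frac12\|q_\varepsilon\|_2^2 .
$$

For all $0\le s\le t$, the solutions satisfy

$$
\mathcal E_\varepsilon(t)+\int_s^t\|\nabla w_\varepsilon\|_2^2+\mathcal D_\varepsilon(s,t)=\mathcal E_\varepsilon(s),\qquad \mathcal D_\varepsilon(s,t):=\int_s^t\!\!\int\delta\tau(u_\varepsilon)\dot z_\varepsilon^2. \tag{EDB}
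$$

The initial data satisfy $0\le z_\varepsilon(0)\le k$ and

$$
u_\varepsilon(0)\to\chi^0\in\mathcal X\ \text{ in }L^2,\qquad q_\varepsilon(0)\to0\ \text{ in }L^2,\qquad \mathcal E_\varepsilon(0)\to E^0<\infty .
$$

We call them *well-prepared* if $E^0=\sigma P(\chi^0)$.

Such solutions are provided by [GH25, Theorem 2.4]. That theorem is stated for no-flux conditions, which on a box reduce to our setting by reflection, and its proof applies equally to general periodic data. We use only the properties listed above. By Theorem A.1, every $\chi^0\in\mathcal X$ has well-prepared data with $q_\varepsilon(0)=0$.

#### 2.3.1 The limit law

**Theorem 2.5 (Sharp-interface limit).** *Let Assumption 2.4 hold, and suppose that either*

*(a) $\varepsilon\ll\delta\ll1$ and $\rho=k^2/2$, or*

*(b) $\delta\ll\varepsilon$ and $\rho=0$.*

*Then there are a subsequence and a De Giorgi solution $(\chi,E)$ of* (MS$_\rho$) *with $\chi(0)=\chi^0$ such that $u_\varepsilon\to\chi$ in $C_{\rm loc}([0,\infty);L^2(\Omega))$ and $\mathcal E_\varepsilon(t)\to E(t)$ for every $t\ge0$.*

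In particular, (MS$_\rho$) has a global solution for every $\rho>0$ and every initial datum in $\mathcal X$. Case (b) is the familiar Cahn–Hilliard limit. We include it to show that the transition occurs at $\delta\sim\varepsilon$.

**Theorem 2.6 (Consistency and weak–strong uniqueness).** *Let $\rho\ge0$, and let $(\chi,E)$ be a De Giorgi solution.*

*(i) If $\chi$ is a regular evolution and $E=\sigma P(\chi)$ on $[0,T]$, then* (MS$_\rho$) *holds for a.e. $t\in(0,T)$ with some $w(t)\in H^1(\Omega)$.*

*(ii) Let $\bar\chi$ be a classical solution on $[0,T]$. The relative energy $\mathcal F$ defined in (5.2) satisfies $\mathcal F(t)\le e^{Ct}\mathcal F(0)$ on $[0,T]$, with $C$ independent of $(\chi,E)$. In particular, if $\chi(0)=\bar\chi(0)$ and $E(0)=\sigma P(\bar\chi(0))$, then $\chi=\bar\chi$ and $E=\sigma P(\bar\chi)$ on $[0,T]$.*

The two theorems immediately give the following.

**Corollary 2.7.** *In Theorem 2.5, let the data be well-prepared, and let $\bar\chi$ be a classical solution on $[0,T]$ starting from $\chi^0$. Then the whole sequence $u_\varepsilon$ converges to $\bar\chi$ in $C([0,T];L^2(\Omega))$, and $\mathcal E_\varepsilon(t)\to\sigma P(\bar\chi(t))$ for all $t\le T$.*

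For example, in $d=3$ a shell $\{r_1<|x|<r_2\}$ is a classical solution, until its hole closes, if

$$
r_1^2\dot r_1=r_2^2\dot r_2=-\frac{2r_1r_2}{r_2-r_1}\Big(\frac\sigma{r_1}+\frac\sigma{r_2}-\rho\Big)_+ .
$$

The potential is harmonic in the shell and constant on either side of it.

#### 2.3.2 Arrested coarsening and frozen interfaces

**Theorem 2.8 (Arrest).** *Let $\rho>0$, and let $(\chi,E)$ be a De Giorgi solution with $\chi(0)=\chi^0$. Then the curve $\chi$ has length at most $E(0)/\rho$ in $L^1(\Omega)$. It converges as $t\to\infty$ to a state that has a $\rho$-admissible pair with constant $w$. Moreover,*

$$
|y|\,P(\chi(t))\ge\|\chi^0(\cdot+y)-\chi^0\|_1-\frac{2E(0)}\rho\qquad\text{for all }t\ge0,\ y\in\mathbb R^d. \tag{2.3}
$$

To interpret (2.3), suppose the initial pattern has length scale $L$, in the sense that $E(0)\le C\sigma|\Omega|/L$ and some shift of length $L$ changes $\chi^0$ on a volume $c|\Omega|$. If $L\ge4C\sigma/(c\rho)$, then $P(\chi(t))\ge c|\Omega|/(2L)$ for all times, however large $\Omega$ is.

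**Theorem 2.9 (Frozen interfaces).** *Let Assumption 2.4 hold with well-prepared data and $\varepsilon\ll\delta$. Let $\chi^0$ be the indicator of a set with $C^3$ boundary, and put $\omega=\sigma(\max\kappa-\min\kappa)$.*

*(i) Let $\delta\ll1$ and $T>0$. Then $u_\varepsilon\to\chi^0$ in $C([0,T];L^1(\Omega))$ if and only if $\omega\le k^2$.*

*(ii) If $\omega<k^2$ and $T_\varepsilon\ll\delta/\varepsilon$, then $\sup_{t\le T_\varepsilon}\|u_\varepsilon(t)-\chi^0\|_1\to0$.*

*(iii) If $\omega>0$ and $T_\varepsilon\gg\delta/\varepsilon$, then $\liminf_{\varepsilon\to0}\sup_{t\le T_\varepsilon}\|u_\varepsilon(t)-\chi^0\|_1>0$.*

Parts (ii) and (iii) need no upper bound on $\delta$. Thus a pattern of any topology with $0<\omega<k^2$ has a lifetime of order $\delta/\varepsilon$. This exceeds the stress relaxation time by the factor $1/\varepsilon$.

**Remark 2.10.** We do not identify the limit law for $\delta\sim\varepsilon$ or for $\delta\gtrsim1$. We also do not exclude higher multiplicities in the absence of a classical solution, and we do not construct classical solutions for general data.

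## 3 Properties of the energy and its first variation

The aim of this section is Proposition 3.3, which produces an admissible pair at a fixed time. For $u\in H^2(\Omega)$ put

$$
\mathsf m_\varepsilon(u)=-\varepsilon\Delta u+\frac{f(u)}\varepsilon,\qquad \mathsf T_\varepsilon(u)=\mathsf e_\varepsilon(u)I-\varepsilon\nabla u\otimes\nabla u .
$$

Since $\operatorname{div}\mathsf T_\varepsilon(u)=\mathsf m_\varepsilon(u)\nabla u$, every $B\in C^1(\Omega;\mathbb R^d)$ satisfies

$$
\int\mathsf T_\varepsilon(u):\nabla B=-\int\mathsf m_\varepsilon(u)\nabla u\cdot B. \tag{3.1}
$$

Let $u^\circ=u-\min\{\max\{u,0\},1\}$. Testing $\mathsf m_\varepsilon(u)$ with $u^\circ$ and using $f(u)u^\circ\ge2|u^\circ|^2$ gives

$$
\|u^\circ\|_2\le\varepsilon\|\mathsf m_\varepsilon(u)\|_2,\qquad\|\nabla u^\circ\|_2\le\|\mathsf m_\varepsilon(u)\|_2. \tag{3.2}
$$

**Lemma 3.1.** *Given $M,m_0>0$, there are $C,\varepsilon_0>0$ with the following property. Let $\varepsilon<\varepsilon_0$, $P_\varepsilon(u)\le M$, $\langle u\rangle\in[m_0,1-m_0]$, and $\mathsf m_\varepsilon(u)=w+A(u)q$ with $w\in H^1$ and $q\in L^2$. Then*

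$$
\|w\|_{H^1}\le C\big(1+\|\nabla w\|_2+\|A(u)q\nabla u\|_1\big), \tag{3.3}
$$

$$
\|u^\circ\|_2^2\le C\varepsilon^2\big(1+\|\nabla w\|_2^2\big)+C\varepsilon\|q\|_2^2. \tag{3.4}
$$

*Proof.* There is a field $B$ with $\|B\|_{C^1}\le C$ and $\int u\operatorname{div}B=1$. Otherwise, Theorem A.1 would yield a $\{0,1\}$-valued limit with zero gradient and mean in $[m_0,1-m_0]$. By (3.1),

$$
\langle w\rangle=\int\mathsf T_\varepsilon(u):\nabla B-\int u\operatorname{div}\big((w-\langle w\rangle)B\big)+\int A(u)q\nabla u\cdot B .
$$

Poincaré's inequality gives (3.3). Since $\|\nabla u\|_2\le C\varepsilon^{-1/2}$, estimate (3.4) follows from (3.2) and (3.3). ∎

**Lemma 3.2 (Diffuse trace inequality).** *For $v\in H^2(\Omega)$ and $\varphi\in H^1(\Omega)$,*

$$
\int\varphi^2\,\frac{F(v)}\varepsilon\le C(\Omega)\,\Lambda\,\|\varphi\|_{H^1}^2,\qquad\Lambda:=P_\varepsilon(v)+\|\mathsf m_\varepsilon(v)\|_2\|\nabla v\|_2 .
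$$

*Proof.* By adding a dummy variable we may assume $d=3$. Fix $x\in\Omega$ and a small radius $r_0=r_0(\Omega)$. Let $B(y)=\zeta(y-x)\frac{y-x}{|y-x|}$, where the cut-off $\zeta$ equals one on $B_{r_0}$ and is supported in $B_{2r_0}$. This field is allowed in (3.1) by mollification, because $B\in W^{1,3/2}\cap L^\infty$ and $\mathsf T_\varepsilon(v)\in L^3$. In $B_{r_0}(x)$,

$$
\mathsf T_\varepsilon(v):\nabla B=\frac{2F(v)/\varepsilon+\varepsilon|B\cdot\nabla v|^2}{|y-x|}.
$$

Hence $\int_{B_{r_0}(x)}\frac{F(v)}{\varepsilon|y-x|}\,dy\le C\Lambda$. The Green function of $1-\Delta$ is bounded by $C/\operatorname{dist}(x,y)$, so $U:=(1-\Delta)^{-1}(F(v)/\varepsilon)$ satisfies $U\le C\Lambda$. Unless $F(v)\equiv0$, the function $U$ is $C^1$ and strictly positive. Testing its equation with $\varphi^2/U$, as in Picone's identity, we obtain

$$
\int\frac{\varphi^2}U\frac{F(v)}\varepsilon=\int\Big(\varphi^2+|\nabla\varphi|^2-\Big|\nabla\varphi-\frac\varphi U\nabla U\Big|^2\Big)\le\|\varphi\|_{H^1}^2 .\qquad∎
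$$

**Proposition 3.3 (Static limit).** *Let $\varepsilon\to0$, and let $(u_\varepsilon,w_\varepsilon,z_\varepsilon)\in H^2\times H^1\times L^2$ satisfy*

$$
\mathsf m_\varepsilon(u_\varepsilon)=w_\varepsilon+A(u_\varepsilon)q_\varepsilon,\qquad q_\varepsilon=z_\varepsilon-K(u_\varepsilon).
$$

*Assume that $u_\varepsilon\to\chi\in\mathcal X$ in $L^2$, $P_\varepsilon(u_\varepsilon)\to E<\infty$ and $\|\nabla w_\varepsilon\|_2\to\mathfrak s<\infty$. Suppose that either*

*(a) $\|q_\varepsilon\|_2\to0$, $\|\operatorname{dist}(z_\varepsilon,[0,k])\|_2^2\ll\varepsilon$ and $\rho=k^2/2$, or*

*(b) $\|q_\varepsilon\|_2^2\ll\varepsilon$ and $\rho=0$.*

*Then $\chi$ has a $\rho$-admissible pair $(\mu,w_0)$ with $\sigma\mu(\Omega)=E$ and $\|\nabla w_0\|_2\le\mathfrak s$.*

*Proof.* We omit the index $\varepsilon$ on functions and pass to subsequences freely. Define $\mu$ by $\mathsf e_\varepsilon(u)\,dx\overset*\rightharpoonup\sigma\mu$, so that $\sigma\mu(\Omega)=E$. Steps 1–3 show that $\mu$ is an integral varifold. Steps 4 and 5 bound the force exerted by the stress.

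*Step 1: A sharp bound for $|\nabla u|$.* The operator $G_\varepsilon=(1-\frac{\varepsilon^2}2\Delta)^{-1}$ is convolution with a non-negative approximate identity, and $\varepsilon\|\nabla G_\varepsilon\varphi\|_2\le\|\varphi\|_2$. Since $u-f(u)/2=3u^2-2u^3$, we have

$$
u=G_\varepsilon(3u^2-2u^3)+\frac\varepsilon2G_\varepsilon\big(w+A(u)q\big).
$$

The gradient of the last term is bounded in $L^2$ by $\varepsilon\|\nabla w\|_2+A^*\|q\|_2$, which tends to zero. Moreover,

$$
|\nabla(3u^2-2u^3)|=\sigma^{-1}\sqrt{2F(u)}\,|\nabla u|\le\sigma^{-1}\mathsf e_\varepsilon(u).
$$

Consequently,

$$
\limsup_{\varepsilon\to0}\int\psi|\nabla u|\le\int\psi\,d\mu\qquad\text{for }0\le\psi\in C(\Omega). \tag{3.5}
$$

In particular, $\mu\ge|\nabla\chi|$ and $\|\nabla u\|_1\le C$.

*Step 2: Splitting of the stress.* Let $\Pi$ be the projection of $\mathbb R$ onto $[0,k]$. Write $A(u)q=g+\tilde g$, where

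$$
g=A(u)\big(\Pi z-\Pi K(u)\big)\ \text{ in case (a)},\qquad g=0\ \text{ in case (b)}.
$$

In case (a), $|\tilde g|\le C(\operatorname{dist}(z,[0,k])+|u^\circ|)$. By (3.4) and the hypotheses, in both cases

$$
\|g\|_\infty\le C,\qquad\|\tilde g\|_2^2\ll\varepsilon,\qquad\|\tilde g\nabla u\|_1\to0. \tag{3.6}
$$

Now (3.3) and Step 1 bound $w$ in $H^1$. Thus $w\rightharpoonup w_0$ in $H^1$ with $\|\nabla w_0\|_2\le\mathfrak s$, and $\|\mathsf m_\varepsilon(u)\|_2\le C$.

*Step 3: Integrality and equipartition.* We remove the response of the bulk phases by setting

$$
\phi=\tfrac12G_\varepsilon(w+g),\qquad v=u-\varepsilon\phi .
$$

Then $\|\phi\|_6+\varepsilon\|\nabla\phi\|_2\le C$. Hence $\sqrt\varepsilon\,\nabla(u-v)\to0$ in $L^2$, and

$$
\varepsilon^{-1/2}\|u(1-u)-v(1-v)\|_2\le\sqrt\varepsilon\,\|\phi\|_4\|1-u-v\|_4\to0 .
$$

Therefore $\varepsilon\nabla u\otimes\nabla u$ and $F(u)/\varepsilon$ change by $o(1)$ in $L^1$ when $u$ is replaced by $v$.

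Using $2\phi-\varepsilon^2\Delta\phi=w+g$ and expanding the cubic $f$ at $v$, we find

$$
\mathsf m_\varepsilon(v)=\tilde g+12v(1-v)\phi+6\varepsilon(1-2v)\phi^2-4\varepsilon^2\phi^3 .
$$

Put $W=\varepsilon^{-1}\|\mathsf m_\varepsilon(v)\|_2^2$, which is finite. By Sobolev's inequality, $\varepsilon\|1-2v\|_6^2\le C$. Together with (3.6), this gives $W\le C+C\int\phi^2F(v)/\varepsilon$. The function $G_\varepsilon g$ is uniformly bounded, and $G_\varepsilon w$ is bounded in $H^1$. Lemma 3.2 therefore yields

$$
W\le C\big(1+\|\mathsf m_\varepsilon(v)\|_2\|\nabla v\|_2\big)\le C\big(1+\sqrt W\big).
$$

So $W$ is bounded, and Theorem A.2 applies to $v$. Its conclusions carry over to $u$: the measure $\mu$ is an integral varifold, and

$$
\int\mathsf T_\varepsilon(u):\nabla B\to\sigma\int\operatorname{div}_\mu B\,d\mu. \tag{3.7}
$$

Since $(a-b)^2\le|a^2-b^2|$ for $a,b\ge0$, equipartition also shows that

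$$
\varepsilon|\nabla u|^2,\quad 2F(u)/\varepsilon,\quad \mathsf e_\varepsilon(u),\quad\sqrt{2F(u)}\,|\nabla u|\quad\text{differ by }o(1)\text{ in }L^1. \tag{3.8}
$$

*Step 4: Distribution of $|\nabla u|$ over the levels of $u$.* We claim that

$$
\int\psi A(u)|\nabla u|\to k\int\psi\,d\mu\qquad\text{for }0\le\psi\in C(\Omega). \tag{3.9}
$$

Since $\|\nabla u\|_1\le C$, we may assume $\psi\in C^1$. Let $\lambda_\varepsilon$ be the image of the measure $\psi|\nabla u|\,dx$ under $u$, and let $\lambda$ be a vague limit on $\mathbb R$.

For $\gamma\in C_c^1((0,1))$ we have $\|\gamma(u)\|_2^2\le C\int F(u)\to0$. Testing $\mathsf m_\varepsilon(u)$ with $\psi\gamma(u)$ therefore gives

$$
\int\psi\Big(\gamma'(u)\,\varepsilon|\nabla u|^2+\frac{\gamma(u)f(u)}{2F(u)}\cdot\frac{2F(u)}\varepsilon\Big)\to0 .
$$

By (3.8), this means $\int(\gamma\sqrt{2F})'\,d\lambda=0$. Hence $\lambda=c\,\mathcal L^1$ on $(0,1)$ for some constant $c$.

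By (3.2), $\int_{\{u\notin[0,1]\}}\varepsilon|\nabla u|^2\to0$. Using (3.8) again,

$$
\sigma\int\psi\,d\mu=\lim_{\varepsilon\to0}\int_{[0,1]}\sqrt{2F}\,d\lambda_\varepsilon=c\,\sigma .
$$

Now (3.5) says that $\limsup\lambda_\varepsilon(\mathbb R)\le c=\lambda((0,1))$. No mass is left for the wells or for the complement of $[0,1]$. Thus $\lambda_\varepsilon\to c\,\mathcal L^1\llcorner(0,1)$ against bounded continuous functions, which proves (3.9).

*Step 5: The force.* By (3.1), (3.6) and (3.7),

$$
\sigma\int\operatorname{div}_\mu B\,d\mu-\int\chi\operatorname{div}(w_0B)=-\lim_{\varepsilon\to0}\int g\nabla u\cdot B .
$$

This settles case (b). In case (a),

$$
g\nabla u=\Big(\Pi z-\frac k2\Big)A(u)\nabla u-\nabla Q(u),\qquad Q(s):=\int_0^s\Big(\Pi K-\frac k2\Big)A .
$$

The function $Q$ is Lipschitz with $Q(0)=Q(1)=0$. Hence $Q(u)\to0$ in $L^2$, and the second term does not contribute. Finally, $|\Pi z-k/2|\le k/2$, so (3.9) with $\psi=|B|$ bounds the contribution of the first term by $\frac{k^2}2\int|B|\,d\mu$. ∎

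## 4 Sharp-interface limit

Throughout this section Assumption 2.4 is in force and $\varepsilon$ is small. We omit the index $\varepsilon$ in the two lemmas. By (EDB) and (2.2),

$$
\sup_t\mathcal E_\varepsilon(t)+\int_0^\infty\Big(\|\nabla w\|_2^2+\delta\|\dot z\|_2^2+\frac1\delta\|q\|_2^2\Big)\le C. \tag{4.1}
$$

### 4.1 Two estimates for the relaxation equation

**Lemma 4.1 (Range of $z$).** *For every $T>0$,*

$$
\int_0^T\|\operatorname{dist}(z,[0,k])\|_2^2\le C\big(\varepsilon^2(1+T)+\varepsilon\delta\big).
$$

*Proof.* Put $z^\circ=z-\Pi z$. We have $z^\circ(\Pi K(u)-\Pi z)\le0$ and $|K(u)-\Pi K(u)|\le A^*|u^\circ|$. Thus (2.2) and Young's inequality give

$$
\delta\,\partial_t|z^\circ|^2\le\frac{(A^*)^2}{\tau_*}|u^\circ|^2-\frac1{\tau^*}|z^\circ|^2 .
$$

Since $z^\circ(0)=0$, it follows that $\int_0^T\|z^\circ\|_2^2\le C\int_0^T\|u^\circ\|_2^2$. The mean of $u$ is conserved, so (3.4) applies at a.e. time. We conclude with (4.1). ∎

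**Lemma 4.2 (Friction inequality).** *Let $0<\eta<k/2$ and $y=\min\{\max\{z,\eta\},k-\eta\}$. Then, almost everywhere,*

$$
(k-y)\,\dot y_++y\,\dot y_-\le\delta\tau(u)\dot z^2+R_\varepsilon, \tag{4.2}
$$

*where $\dot y_\pm=\max\{\pm\dot y,0\}$, $R_\varepsilon\ge0$, and $\int_0^t\!\int R_\varepsilon\le C\eta^{-1}\sqrt{t\varepsilon/\delta}$ for all $t>0$.*

*Proof.* Let $b=\operatorname{dist}(K(u),\{0,k\})$ and $R_\varepsilon=\frac k\eta b|\dot z|$. Since $b\le2A^*\sqrt{F(u)}$, we have $\|b\|_2^2\le C\varepsilon$. The bound on $R_\varepsilon$ follows from (4.1).

Where $\dot y>0$, we have $y=z$, $\dot y=\dot z$ and $K(u)>z>\eta$ almost everywhere. There (2.2) gives

$$
(k-y)\dot y=\delta\tau(u)\dot z^2+(k-K(u))\dot z .
$$

Either $b=|k-K(u)|$, or $b=K(u)>\eta$. In both cases $k-K(u)\le kb/\eta$, which proves (4.2). The case $\dot y<0$ follows by replacing $(z,K(u))$ with $(k-z,k-K(u))$. ∎

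### 4.2 Proof of Theorem 2.5

*Step 1: Compactness.* By Helly's theorem we may assume that $\mathcal E_\varepsilon(t)\to E(t)$ for all $t$. By (4.1), the functions $u_\varepsilon$ are bounded in $L^4$ and uniformly $\frac12$-Hölder continuous in $(H^1)^*$. Hence a subsequence converges locally uniformly in $(H^1)^*$ to some $\chi$.

Theorem A.1 and conservation of mass give $\chi(t)\in\mathcal X$ and $\sigma P(\chi(t))\le E(t)$. The same theorem shows that $u_\varepsilon(t_\varepsilon)\to\chi(t)$ in $L^2$ whenever $t_\varepsilon\to t$. So $\chi$ is continuous in $L^2$, and the convergence is locally uniform in $L^2$. Furthermore, $w_\varepsilon-\langle w_\varepsilon\rangle\rightharpoonup p$ in $L^2(0,\infty;H^1)$ along a subsequence, and $\dot\chi=\Delta p$.

*Step 2: Admissible pairs.* By (4.1) and Lemma 4.1, we may pass to a further subsequence along which hypothesis (a), respectively (b), of Proposition 3.3 holds for a.e. $t$. Put $\mathfrak s(t)=\liminf_\varepsilon\|\nabla w_\varepsilon(t)\|_2$. Fatou's lemma and weak lower semicontinuity give $\mathfrak s\in L^2(0,\infty)$ and

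$$
\int_s^t\Big(\frac12\|\nabla p\|_2^2+\frac12\mathfrak s^2\Big)\le\liminf_{\varepsilon\to0}\int_s^t\|\nabla w_\varepsilon\|_2^2. \tag{4.3}
$$

For a.e. $t$, apply Proposition 3.3 along a subsequence that realises $\mathfrak s(t)$. This proves Definition 2.2 (ii). In case (b), (EDI) follows from (EDB) and (4.3), and the proof is complete.

*Step 3: The friction term in case (a).* Let $s$ be such that $q_\varepsilon(s)\to0$ in $L^2$. This holds for $s=0$ and for a.e. $s>0$. The left-hand side of (4.2) equals

$$
\frac k2|\dot y_\varepsilon|+\frac12\partial_t\big(y_\varepsilon(k-y_\varepsilon)\big).
$$

Since $y_\varepsilon(k-y_\varepsilon)\ge0$ and $\varepsilon\ll\delta$, for fixed $\eta$ we obtain

$$
\frac k2\int_s^t\!\!\int|\dot y_\varepsilon|\le\mathcal D_\varepsilon(s,t)+\frac12\int y_\varepsilon(s)\big(k-y_\varepsilon(s)\big)+o(1).
$$

Now $z_\varepsilon\to k\chi$, and hence $y_\varepsilon\to\eta+(k-2\eta)\chi$. This holds in $L^2((s,t)\times\Omega)$, and at time $s$ in $L^2(\Omega)$. Letting $\varepsilon\to0$ and then $\eta\to0$ gives

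$$
\frac{k^2}2\,|\dot\chi|\big((s,t)\times\Omega\big)\le\liminf_{\varepsilon\to0}\mathcal D_\varepsilon(s,t). \tag{4.4}
$$

Finally, $\int_s^t\|\Delta p\|_{\mathcal M}\le|\dot\chi|((s,t)\times\Omega)$. To see this, let $\varphi_1=0,\varphi_2,\dots$ be $C^1$-dense among the test functions in the definition of $\|\cdot\|_{\mathcal M}$. At each time, select the first maximiser of $\int\nabla p\cdot\nabla\varphi_j$ among $j\le n$. Cut off and mollify this selection in time, test $\dot\chi=\Delta p$ with it, remove the regularisation, and let $n\to\infty$.

Combining (EDB), (4.3) and (4.4) proves (EDI). ∎

## 5 Consistency, uniqueness, and stability estimate

### 5.1 Regularity of admissible pairs

The density estimate below adapts an argument of Schätzle [Sch01].

**Lemma 5.1.** *Let $\chi_n\to\chi\in\mathcal X$ in $L^1$. Let $(\mu_n,w_n)$ be $\rho$-admissible for $\chi_n$, with $\mu_n(\Omega)+\|\nabla w_n\|_2$ bounded. Then $(w_n)$ is bounded in $H^1$, and*

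$$
\Big|\int\operatorname{div}_{\mu_n}B\,d\mu_n\Big|\le C\|B\|_{L^{4/3}(\mu_n)}\qquad\text{for all }B\in C^1(\Omega;\mathbb R^d). \tag{5.1}
$$

*Proof.* Inserting in (2.1) a fixed field with $\int\chi\operatorname{div}B=1$ bounds $\langle w_n\rangle$.

Let $\zeta$ be smooth and non-increasing, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For small $r$ put $I(r)=\int\zeta(|y-x|/r)\,d\mu_n(y)$. The field $B(y)=(y-x)\zeta(|y-x|/r)$ in (2.1) gives

$$
\sigma\big((d-1)I-rI'\big)\le\rho rI+C\int_{B_r(x)}\big(|w_n|+r|\nabla w_n|\big)\le\rho rI+Cr^{d-1/2}.
$$

Thus $(e^{\rho r/\sigma}r^{1-d}I)'\ge-Cr^{-1/2}$, and so $\mu_n(B_r(x))\le Cr^{d-1}$.

For smooth $\varphi$, Theorem A.4 applied to $\varphi^4$ now yields $\|\varphi\|_{L^4(\mu_n)}\le C\|\varphi\|_{H^1}$. Since $|\nabla\chi_n|\le\mu_n$, it follows that

$$
\Big|\int\chi_n\operatorname{div}(\varphi B)\Big|\le C\|\varphi\|_{H^1}\|B\|_{L^{4/3}(\mu_n)} .
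$$

By density this holds for $\varphi=w_n$, and (2.1) gives (5.1). ∎

### 5.2 Proof of Theorem 2.6

**Part (i).** For a.e. $t$, the admissible pair has $\mu=|\nabla\chi|$, because the total masses agree. Hence $j:=w-\sigma\kappa$ satisfies $|j|\le\rho$ on $\Gamma$. Since $\Delta p=V\mathcal H^{d-1}\llcorner\Gamma$,

$$
\dot E=\int_\Gamma\sigma\kappa V=-\int\nabla p\cdot\nabla w-\int_\Gamma jV .
$$

Comparison with the derivative of (EDI) gives

$$
\frac12\|\nabla p-\nabla w\|_2^2+\int_\Gamma\big(\rho|V|-jV\big)\le0 .
$$

Both terms are non-negative. Therefore $\nabla w=\nabla p$ and $j\in\rho\operatorname{Sign}(V)$.

**Part (ii).** Bars refer to the classical solution. Let $\mathsf d$ be its signed distance and $\pi$ the nearest-point projection, so that $\partial_t\mathsf d=-\bar V\circ\pi$. Choose a smooth cut-off $0\le\zeta\le1$ that equals one on $[-r,r]$ and is supported in $(-2r,2r)$. Choose a smooth, odd, non-decreasing $\theta$ with $\theta(s)=s$ on $[-r,r]$ and $\theta'$ supported in $(-2r,2r)$. Put $\xi=\zeta(\mathsf d)\nabla\mathsf d$ and $\vartheta=\theta(\mathsf d)$, and define

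$$
\mathcal F=\Big(E-\sigma\int\chi\operatorname{div}\xi\Big)+\int(\chi-\bar\chi)\vartheta. \tag{5.2}
$$

Both summands are non-negative. They both vanish if and only if $\chi=\bar\chi$ and $E=\sigma P(\bar\chi)$.

*Step 1: Evolution of $\mathcal F$.* Let $g=\sigma\operatorname{div}\xi-\vartheta$. We test $\dot\chi=\Delta p$ with a spatial mollification of $g$ and remove the mollification. Since $\vartheta=0$ on $\bar\Gamma$, (EDI) gives $\mathcal F(t)\le\mathcal F(0)+\int_0^t\mathcal R$, where

$$
\begin{aligned}
\mathcal R={}&-\frac12\|\nabla p\|_2^2-\frac12\mathfrak s^2-\rho\|\Delta p\|_{\mathcal M}+\int\nabla p\cdot\nabla g\\
&-\sigma\int\partial_t\xi\cdot\nu\,d|\nabla\chi|+\int(\chi-\bar\chi)\partial_t\vartheta .
\end{aligned} \tag{5.3}
$$

By Grönwall's lemma it suffices to show that $\mathcal R\le C\mathcal F$ almost everywhere.

Since $\sigma P(\chi)\le E\le\mathcal F+C$, we have $\mathcal R\le-\frac12\mathfrak s^2+C_1(1+\mathcal F)$. This settles all times at which $\mathfrak s^2\ge2C_1$ or $\mathcal F\ge\gamma$, where $\gamma>0$ is chosen next. We call the remaining times *good*.

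*Step 2: Graph representation.* We claim that for every $\alpha>0$ there is $\gamma>0$ such that, at a.e. good time, $\mu=\mathcal H^{d-1}\llcorner\Gamma$ with

$$
\Gamma=\{y+h(y)\bar\nu(y):y\in\bar\Gamma\},\qquad\|h\|_{C^1}\le\alpha,
$$

and $\chi$ is the indicator of the correspondingly deformed set.

Otherwise there are counterexamples at times $t_n\to t$ with $\mathcal F(t_n)\to0$ and $\|\nabla w_n\|_2^2\le2C_1$. By (5.2), $\chi(t_n)\to\bar\chi(t)$ in $L^1$ and $\mu_n(\Omega)\to P(\bar\chi(t))$. Since $\mu_n\ge|\nabla\chi(t_n)|$, it follows that $\mu_n\overset*\rightharpoonup\mathcal H^{d-1}\llcorner\bar\Gamma(t)$. By Lemma 5.1 and Theorem A.3 (ii), for large $n$ the $\mu_n$ are hypersurfaces of multiplicity one that converge to $\bar\Gamma(t)$ in $C^1$. So they are graphs over $\bar\Gamma(t_n)$ with $\|h_n\|_{C^1}\to0$. The function $\chi(t_n)$ is constant on each component of the complement, and the $L^1$-convergence identifies the constants. This is a contradiction.

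We fix $\alpha$ small and work at a good time. Let $S=\nabla^2\mathsf d$ on the tangent spaces of $\bar\Gamma$, let $J(y,s)=\det(I+sS(y))$, and put

$$
J_h=J(\cdot,h),\qquad\kappa_h=\frac{\partial_sJ}J(\cdot,h),\qquad a=(I+hS)^{-1}\nabla h .
$$

Gradients of functions on $\bar\Gamma$ are tangential, and $\|h\|$ denotes the norm of $H^1(\bar\Gamma)$. In graph coordinates, the area element of $\Gamma$ is $J_h\sqrt{1+|a|^2}$, and its normal is $(\bar\nu-a)/\sqrt{1+|a|^2}$. Therefore

$$
\mathcal F=\int_{\bar\Gamma}\Big(\sigma J_h\big(\sqrt{1+|a|^2}-1\big)+\int_0^hsJ\,ds\Big)\ge c\|h\|^2. \tag{5.4}
$$

On $\Gamma$ we have $\partial_t\xi=-(I+hS)^{-1}\nabla\bar V$. So the second line of (5.3) equals

$$
-\int_{\bar\Gamma}\big(\sigma\nabla\bar V\cdot\nabla h+\bar Vh\big)+O(\|h\|^2). \tag{5.5}
$$

*Step 3: A comparison potential.* At the point $y+h(y)\bar\nu(y)$ we have $\Delta\mathsf d=\kappa_h(y)$, and hence $g=\sigma\bar\kappa(y)+\ell(y)$ with

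$$
\ell:=\sigma(\kappa_h-\bar\kappa)-h .
$$

Since $S$ is Lipschitz, $|\ell|+|\nabla\ell|\le C(|h|+|\nabla h|)$. The map $\Psi=\mathrm{id}+(h\circ\pi)\xi$ is a $C^1$-diffeomorphism of $\Omega$ that takes $\bar\Gamma$ to $\Gamma$. It satisfies $\|D\Psi-I\|_\infty\le C\alpha$ and $\|D\Psi-I\|_2\le C\|h\|$. Define the Lipschitz function

$$
\tilde w=\big(\bar w+\zeta(\mathsf d)\,\ell\circ\pi\big)\circ\Psi^{-1}.
$$

Then $(g-\tilde w)\circ\Psi=\sigma\bar\kappa-\bar w$ on $\bar\Gamma$. Thus $|g-\tilde w|\le\rho$ on $\Gamma$.

For a.e. good $t$, the function $p(t)$ is harmonic off $\Gamma$. Indeed, let $\chi$ be differentiable in $(H^1)^*$ at $t$, with derivative $\Delta p(t)$. Let $\varphi\ge0$ be smooth and supported in one component of $\Omega\setminus\Gamma$. Then $s\mapsto\int\chi(s)\varphi$ has an extremum at $t$, so $\int\nabla p(t)\cdot\nabla\varphi=0$.

The difference between $g-\tilde w$ and its truncation at $\pm\rho$ is Lipschitz and vanishes on $\Gamma$. It therefore belongs to $H_0^1(\Omega\setminus\Gamma)$ and is annihilated by $\Delta p$. Consequently,

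$$
\int\nabla p\cdot\nabla g\le\int\nabla p\cdot\nabla\tilde w+\rho\|\Delta p\|_{\mathcal M}.
$$

With $\varphi=w-\tilde w$, the first line of (5.3) is thus at most

$$
\frac12\|\nabla\tilde w\|_2^2-\frac12\|\nabla w\|_2^2=-\frac12\|\nabla\varphi\|_2^2-\int\nabla\tilde w\cdot\nabla\varphi .
$$

We change variables by $\Psi$ and use that $\nabla\bar w$ is bounded:

$$
-\int\nabla\tilde w\cdot\nabla\varphi\le-\int\nabla\bar w\cdot\nabla(\varphi\circ\Psi)+C\|h\|\,\|\nabla\varphi\|_2 .
$$

By the first equation in (MS$_\rho$), the first term on the right equals $\int_{\bar\Gamma}\bar V(w\circ\Psi-\bar w-\ell)$. We absorb the error by Young's inequality, add (5.5), and use $\bar V(\bar w-\sigma\bar\kappa)=\rho|\bar V|$. The result is

$$
\mathcal R\le\int_{\bar\Gamma}\Big(\bar V\,w\circ\Psi-\rho|\bar V|-\sigma\bar V\kappa_h-\sigma\nabla\bar V\cdot\nabla h\Big)+C\|h\|^2. \tag{5.6}
$$

*Step 4: The force bound.* For $\psi\in C^1(\bar\Gamma)$, insert $B=(\psi\circ\pi)\xi$ in (2.1). Writing $\mathcal A(h)=\int_{\bar\Gamma}J_h\sqrt{1+|a|^2}$ for the area of the graph, we obtain

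$$
\int_{\bar\Gamma}\psi J_h\,w\circ\Psi\le\sigma\mathcal A'(h)\psi+\rho\int_{\bar\Gamma}|\psi|J_h\sqrt{1+|a|^2}.
$$

By approximation, this also holds for the Lipschitz function $\psi=\bar V/J_h$, which satisfies $\nabla\psi=\nabla\bar V+O(|h|+|\nabla h|)$. The derivatives of the area integrand with respect to $h$ and $\nabla h$ are $J_h\kappa_h$ and $\nabla h$, respectively, up to errors $O(h^2+|\nabla h|^2)$. Hence

$$
\int_{\bar\Gamma}\bar V\,w\circ\Psi\le\int_{\bar\Gamma}\Big(\sigma\bar V\kappa_h+\sigma\nabla\bar V\cdot\nabla h+\rho|\bar V|\Big)+C\|h\|^2 .
$$

Together with (5.6) and (5.4), this gives $\mathcal R\le C\|h\|^2\le C\mathcal F$. ∎

## 6 Arrested coarsening and frozen interfaces

### 6.1 Proof of Theorem 2.8

Testing $\dot\chi=\Delta p$ gives $\|\chi(t)-\chi(s)\|_1\le\int_s^t\|\Delta p\|_{\mathcal M}$. The length bound follows from (EDI). Hence $\chi(t)\to\chi_\infty$ in $L^1$, and $\chi_\infty\in\mathcal X$ by the perimeter bound and conservation of mass. Estimate (2.3) follows from the length bound, the triangle inequality and $\|\chi(\cdot+y)-\chi\|_1\le|y|P(\chi)$.

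Choose $t_n\to\infty$ such that Definition 2.2 (ii) holds at $t_n$ and $\mathfrak s(t_n)\to0$. By Lemma 5.1 and Theorem A.3 (i), along a subsequence $w_n$ converges in $H^1$ to a constant and $\mu_n$ converges to an integral varifold $\mu\ge|\nabla\chi_\infty|$. Inequality (2.1) passes to the limit. ∎

### 6.2 Proof of Theorem 2.9

Let $\rho=k^2/2$, and let $\lambda$ be the midpoint of the range of $\sigma\kappa$ on the initial interface $\Gamma^0$. Thus $|\sigma\kappa-\lambda|\le\omega/2$.

*Step 1: Part (i).* If $\omega\le k^2$, then $\bar\chi\equiv\chi^0$ is a classical solution with $\bar w\equiv\lambda$, and Corollary 2.7 applies. Conversely, suppose that $u_\varepsilon\to\chi^0$ on $[0,T]$. The solution from Theorem 2.5 then has $\chi=\chi^0$ and $E=\sigma P(\chi^0)$ on $[0,T]$. By Theorem 2.6 (i), there is a constant $w$ with $|w-\sigma\kappa|\le\rho$. Hence $\omega\le k^2$.

*Step 2: Local minimality.* Let $\omega<k^2$. We claim that there is $\gamma>0$ such that

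$$
\sigma P(\chi)+\rho\|\chi-\chi^0\|_1>\sigma P(\chi^0) \tag{6.1}
$$

for all $\chi\in\mathcal X$ with $\langle\chi\rangle=\langle\chi^0\rangle$ and $0<\|\chi-\chi^0\|_1\le\gamma$.

Choose a $C^1$ field $\xi$ with $\xi=\nu$ on $\Gamma^0$ and $|\xi|<1$ elsewhere. For small $r$, the set $U=\{\operatorname{dist}(\cdot,\Gamma^0)>r\}$ has $C^2$ boundary, and $|\sigma\operatorname{div}\xi-\lambda|\le\rho'<\rho$ outside $U$. Put $m=\int_U|\chi-\chi^0|$. For small $\gamma$, the relative isoperimetric inequality on the finitely many components of $U$ gives $|\nabla\chi|(U)\ge cm^{1-1/d}$. Since $\sup_U|\xi|<1$,

$$
\begin{aligned}
\sigma P(\chi)-\sigma P(\chi^0)&\ge\int(\chi-\chi^0)(\sigma\operatorname{div}\xi-\lambda)+cm^{1-1/d}\\
&\ge-\rho'\|\chi-\chi^0\|_1-Cm+cm^{1-1/d}.
\end{aligned}
$$

For small $\gamma$ the last two terms have a non-negative sum, and (6.1) follows.

*Step 3: Part (ii).* Suppose the assertion fails. By continuity in time, there are $\gamma'\in(0,\gamma]$, a subsequence, and times $t_\varepsilon\le T_\varepsilon$ with $\|u_\varepsilon(t_\varepsilon)-\chi^0\|_1=\gamma'$. By Theorem A.1 we may assume that $u_\varepsilon(t_\varepsilon)\to\chi\in\mathcal X$ in $L^2$. Then $\langle\chi\rangle=\langle\chi^0\rangle$, and the set $\Sigma=\{\chi\ne\chi^0\}$ has measure $\gamma'$.

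For $c\in\{0,k\}$, the left-hand side of (4.2) dominates $-\frac12\partial_t(y_\varepsilon-c)^2$. Take $c=k\chi(x)$ and integrate over $(0,t_\varepsilon)\times\Sigma$. Since $t_\varepsilon\varepsilon/\delta\to0$,

$$
\frac12\int_\Sigma\big(y_\varepsilon(0)-k\chi\big)^2\le\frac12\|y_\varepsilon(t_\varepsilon)-k\chi\|_2^2+\mathcal D_\varepsilon(0,t_\varepsilon)+o(1).
$$

The left-hand side tends to $\frac12(k-\eta)^2\gamma'$. Moreover,

$$
\|y_\varepsilon(t_\varepsilon)-k\chi\|_2\le\|q_\varepsilon(t_\varepsilon)\|_2+C\eta+o(1).
$$

We add $P_\varepsilon(u_\varepsilon(t_\varepsilon))$, use (EDB), and let $\varepsilon\to0$ and then $\eta\to0$. This gives $\sigma P(\chi)+\rho\gamma'\le\sigma P(\chi^0)$, contradicting (6.1).

*Step 4: Part (iii).* Suppose that the supremum tends to zero along a subsequence. By (4.1), there are times $t_\varepsilon\le T_\varepsilon$ at which the equation for $w_\varepsilon$ holds and

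$$
\|\nabla w_\varepsilon\|_2^2\le C/T_\varepsilon\to0,\qquad\|q_\varepsilon\|_2^2\le C\delta/T_\varepsilon\ll\varepsilon .
$$

By Theorem A.1 and (EDB), $u_\varepsilon(t_\varepsilon)\to\chi^0$ in $L^2$ and $P_\varepsilon(u_\varepsilon(t_\varepsilon))\to\sigma P(\chi^0)$. Proposition 3.3 (b) yields a $0$-admissible pair with $\mu=|\nabla\chi^0|$ and constant potential. Thus $\kappa$ is constant, contradicting $\omega>0$. ∎

## A Appendix

We state the quoted results in our normalisation, for $d\in\{2,3\}$.

**Theorem A.1 (Modica–Mortola; see [Mod87]).** *If $\varepsilon\to0$ and $P_\varepsilon(u_\varepsilon)\le C$, then $(u_\varepsilon)$ is bounded in $L^4$. A subsequence converges in $L^2$ to some $\chi\in BV(\Omega;\{0,1\})$, and $\sigma P(\chi)\le\liminf P_\varepsilon(u_\varepsilon)$ along it. Conversely, every such $\chi$ is the $L^2$-limit of $[0,1]$-valued functions $u_\varepsilon$ with $P_\varepsilon(u_\varepsilon)\to\sigma P(\chi)$.*

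**Theorem A.2 (Röger–Schätzle [RS06, Theorems 4.1 and 5.1, Proposition 4.9]).** *Let $\varepsilon\to0$, and let $v_\varepsilon\in H^2(\Omega)$ satisfy*

$$
P_\varepsilon(v_\varepsilon)+\varepsilon^{-1}\|\mathsf m_\varepsilon(v_\varepsilon)\|_2^2\le C,\qquad\mathsf e_\varepsilon(v_\varepsilon)\,dx\overset*\rightharpoonup\sigma\mu .
$$

*Then $\mu$ is an integral varifold, $\frac\varepsilon2|\nabla v_\varepsilon|^2-F(v_\varepsilon)/\varepsilon\to0$ in $L^1$, and $\int\mathsf T_\varepsilon(v_\varepsilon):\nabla B\to\sigma\int\operatorname{div}_\mu B\,d\mu$ for all $B\in C^1$.*

The result is local, so it applies on the torus. The substitution $v\mapsto2v-1$ gives the usual quartic potential, and the statement for $H^2$ functions follows from the smooth one by approximation at fixed $\varepsilon$.

**Theorem A.3 (Allard [All72]; see [Sim83, §§17, 24, 42]).** *Let $\mu_n$ be integral $(d-1)$-varifolds of bounded mass that satisfy (5.1) with a uniform constant.*

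*(i) A subsequence converges, as varifolds, to an integral varifold.*

*(ii) If $\mu_n\overset*\rightharpoonup\mathcal H^{d-1}\llcorner\Gamma$ for a closed embedded $C^2$ hypersurface $\Gamma$, then for large $n$ we have $\mu_n=\mathcal H^{d-1}\llcorner\Gamma_n$, where the $\Gamma_n$ are normal graphs over $\Gamma$ that converge to it in $C^1$.*

Part (ii) is a standard consequence of the regularity theorem. By (5.1), the mean curvatures are bounded in $L^4$, and $4>d-1$. The monotonicity formula gives Hausdorff convergence of the supports, and density ratios uniformly close to one at small scales. The regularity theorem then gives single graphs with uniform $C^{1,1-(d-1)/4}$ bounds.

**Theorem A.4 (Meyers–Ziemer [MZ77]).** *If a Radon measure satisfies $\mu(B_r(x))\le Mr^{d-1}$ for all balls, then $\int|\varphi|\,d\mu\le C(\Omega)M\|\varphi\|_{W^{1,1}}$ for all $\varphi\in C^1(\Omega)$.*
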